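# Canonical Analysis of a Preferential Urn Model: Exact Tail and a Random Hierarchy of Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous canonical analysis of the preferential urn model with quenched local temperatures. It covers every number of balls between a multiple and a power of the number $N$ of urns. For uniformly distributed inverse temperatures, the fat tail is $1/(k^2\ln k)$, which corrects the earlier result $1/(k\ln k)^2$. Its cutoff grows doubly exponentially with the density, and a condensate appears at the density $\ln\ln N+\mathrm{const}$. When $\mathrm{Prob}(1-\beta\le\nu)$ vanishes as $\nu^\alpha$, the critical density is finite exactly for $\alpha>1$. Above it, the main condensate can coexist with smaller ones whose sizes are random powers of $N$. The total number of condensates is asymptotically geometric with mean $\alpha^\alpha$.

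**Keywords:** urn model, Ehrenfest class, quenched disorder, canonical ensemble, condensation, extreme values

## 1. Introduction

Urn models and zero-range processes are standard examples of systems with fat-tailed occupation distributions and real-space condensation [1,2]. With quenched randomness, the best understood case is that in which the weight of urn $i$ contains a random factor $X_i^{n}$. The excess balls then form a single condensate on top of a critical background [3–5].

In the preferential urn model the randomness enters differently: urn $i$ has the weight $(n!)^{\beta_i-1}$. Ohkubo, Yasuda and Tanaka [6] obtained its occupation distribution by the replica method. They reported the tail $k^{-2}(\ln k)^{-2}$ for $\beta_i$ uniform on $[0,1]$. The calculation was developed in refs. [7–9]. For the density $\phi(\beta)=\alpha(1-\beta)^{\alpha-1}$ with integer $\alpha$, Ohkubo [9] gave the tail $(k\ln k)^{-\alpha-1}$. He found an infinite critical density for $\alpha=1$ and, numerically, a finite one for $\alpha\ge2$. He left open both the range of $\alpha$ that gives condensation and a canonical analysis of the condensate. (His exponent is our $\alpha-1$.)

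The present paper solves these two problems and corrects the tail. We prove the following.

1. The tail is a constant times $k^{-\alpha-1}(\ln k)^{-\alpha}$. We find the constant and the crossover to exponential decay, uniformly in the density. The critical density $\rho_c$ is finite if and only if $\alpha>1$.
2. The fluid regime, the onset of condensation and the condensed regime are determined for every $\alpha>0$. The uniform model of ref. [6] condenses at a density $\ln\ln N+O(1)$, within a window of width $1/\ln N$.
3. At a fixed density above $\rho_c$, the $j$th largest urn holds $N^{\theta_j+o(1)}$ balls. Here $\theta_j=\max\{(\tau_1/\tau_j)^{1/\alpha},1/\alpha\}$, and $\tau_1<\tau_2<\cdots$ are the points of a Poisson process. Thus even the exponents are not self-averaging.

Section 2 recalls two general tools, and §3 defines the model and treats a single urn. The occupation distribution is obtained in §4, and §5 contains the canonical analysis. Section 6 compares the results with earlier work, and §7 concludes.

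## 2. Backgrounds of Urn Models

Let urn $i$ hold $n_i$ balls with weight $f_i(n_i)$, and put $S=\sum_{i=1}^N n_i$. The canonical measure is

$$\mu_M(n_1,\dots,n_N)=\frac1Z\prod_{i=1}^N f_i(n_i)\qquad\text{on }\{S=M\}.\tag{1}$$

Under the grand canonical measure $Q_h$, the $n_i$ are independent with laws $q_i(n)\propto e^{hn}f_i(n)$. We write $E_h$ and $\mathrm{Var}_h$ for its mean and variance. For every $h$ at which $Q_h$ exists, $\mu_M=Q_h(\,\cdot\mid S=M)$.

The first tool is Efron's theorem [10]. It states that, for independent integer variables with log-concave laws, $E[\Phi\mid S=s]$ is nondecreasing in $s$ whenever $\Phi$ is nondecreasing in each coordinate. Decompose $Q_h$ according to the value of $S$. For log-concave weights, every increasing event $\mathcal A$ and all $h,h'$, this gives

$$Q_{h}(\mathcal A)-Q_{h}(S>M)\le\mu_M(\mathcal A)\le Q_{h'}(\mathcal A)+Q_{h'}(S<M).\tag{2}$$

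Such comparisons are standard; see ref. [11] for a recent use with non-identical variables.

The second tool treats urn 1 as a reservoir. With $T=S-n_1$, and $q_1=0$ on the negative integers, eq. (1) gives

$$\mu_M(n_2,\dots,n_N)\propto q_1(M-T)\,Q_h(n_2,\dots,n_N).\tag{3}$$

The idea that removing the condensate leaves independent variables is familiar from homogeneous models [12]. Here $h$ will have to be positive and to depend on the sample.

## 3. Preferential Urn Model

A uniformly chosen ball is removed and is placed in urn $i$ with probability proportional to $(n_i+1)^{\beta_i}$. The equilibrium state is eq. (1) with the log-concave weights $f_i(n)=(n!)^{-\nu_i}$, where $\nu_i=1-\beta_i$. We assume that the $\nu_i\in(0,1]$ are independent, with a continuous distribution function satisfying

$$F(\nu)\sim a\nu^\alpha\quad(\nu\to0),\qquad a,\alpha>0.\tag{4}$$

The uniform model has $a=\alpha=1$.

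The symbol $\sim$ means that the ratio tends to one, and $\langle\cdots\rangle$ is the disorder average. For random quantities, limits and the symbols $O$ and $o$ are understood in probability. The letters $c$ and $C$ denote positive constants.

Under $Q_h$, each urn has the Conway–Maxwell–Poisson law [13]

$$q_{\nu,h}(n)=\frac{e^{hn}(n!)^{-\nu}}{H(\nu,h)},\qquad h\in\mathbb R,\tag{5}$$

with mean $m(\nu,h)$ and variance $v(\nu,h)=\partial_hm$. For small $\nu$, this law changes its character when $h$ crosses

$$\epsilon=\epsilon(\nu)=\nu\ln(e/\nu).$$

The function $\epsilon$ is increasing on $(0,1]$. Below this level the law is nearly geometric.

**Lemma 1.** Fix $\theta\in[0,1)$, let $h\le\theta\epsilon$, and put $p=e^{h-\epsilon}$. Then

$$q_{\nu,h}(n)=\frac{1-p}{A}\,e^{hn}(n!)^{-\nu}\le C(1-p)p^n,\qquad \sum_n n^2q_{\nu,h}(n)\le\frac{C}{(\epsilon-h)^2}.\tag{6}$$

Here $A\ge c$, and $A\to1$ as $\nu\to0$, uniformly in $h$. The constants depend only on $\theta$.

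If $\nu\to0$ and $h\to h_0\le0$, then $(\epsilon-h)n$ converges in law with all moments. The limit is standard exponential if $h_0=0$, and a nondegenerate rescaled geometric variable if $h_0<0$.

*Proof.* The law (5) is the geometric law $(1-p)p^n$ reweighted by $r(n)=e^{\epsilon n}(n!)^{-\nu}$, and $A$ is the expectation of $r$ under that geometric law. Put $x=\nu n$. From $(n/e)^n\le n!\le n^n$ we obtain

$$(e/x)^x\le r(n)\le(e^2/x)^x\le e^e .$$

Under the geometric law, $\mathrm{Prob}(x\ge\eta)\le(\nu/e)^{(1-\theta)\eta}$. Since $r\ge1$ for $x\le1$, we have $A\ge1-e^{\theta-1}$, which gives eq. (6). As $\nu\to0$, the same bounds show that $r\to1$ in probability, uniformly in $h$. Since $r$ is bounded, the remaining statements follow from those for the geometric law. ∎

Above the level $\epsilon$ the law is nearly Gaussian. We need this uniformly in $\nu$.

**Lemma 2.** Put $y=e^{h/\nu}$ and $g(n)=q_{\nu,h}(n)/q_{\nu,h}(\lfloor y\rfloor)$. For $y\ge1$ and $n\ge0$,

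$$\exp\!\big[-\nu(|n-y|+1)^2/y\big]\le g(n)\le1.\tag{7}$$

For all $h$,

$$m\le C(y+1/\nu),\qquad v\le C(y+1/\nu)/\nu.\tag{8}$$

If $\nu y\to\infty$, then $(n-y)/\sqrt{y/\nu}$ converges with all moments to a standard Gaussian variable.

*Proof.* Since $q(i)/q(i-1)=(y/i)^\nu$, we have $-\ln g(n)=\nu\sum|\ln(i/y)|$. The sum runs over $\min(n,\lfloor y\rfloor)<i\le\max(n,\lfloor y\rfloor)$.

Put $d=|n-y|$. For $n>y$, the sum is at most $(d+1)d/y$. For $n\le y$, it is at most $\int_n^y\ln(y/x)\,dx\le d^2/y$. This proves eq. (7).

Also $|\ln(i/y)|\ge\frac12\min(|i-y|/y,1)$, so the sum is at least $c\min(d^2/y,d)$ for $d\ge2$. Suppose $\nu y\ge1$ and put $\sigma=\sqrt{y/\nu}$, so that $1/\nu\le\sigma\le y$. Then $g(n)\le Ce^{-cd/\sigma}$, while eq. (7) gives $\sum_ng(n)\ge c\sigma$. Hence

$$q_{\nu,h}(n)\le C\sigma^{-1}e^{-cd/\sigma},$$

which proves eq. (8) for $\nu y\ge1$. For $\nu y<1$, compare with $y=1/\nu$, using that the second moment increases with $h$.

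Finally, let $\nu y\to\infty$. Then $\sigma\to\infty$ and $\sigma/y\to0$, so $\ln g(n)=-d^2/(2\sigma^2)+o(1)$ for $d=O(\sigma)$. Dominated convergence completes the proof. ∎

## 4. Occupation Distribution

Define

$$P_h(k)=\int q_{\nu,h}(k)\,dF,\qquad \bar P_h(k)=\sum_{l\ge k}P_h(l),\qquad \rho(h)=\int m(\nu,h)\,dF.\tag{9}$$

By Lemma 1, $\rho(h)$ is finite for $h<0$. It increases continuously from $0$ to $\rho_c=\rho(0)\le\infty$.

**Theorem 1 (tail).** As $k\to\infty$, uniformly in $z=e^h\in(0,1]$,

$$\bar P_h(k)\sim G_h(k):=\frac{a\,\Gamma(1+\alpha)\,z^k}{(k\ln k)^\alpha},\qquad P_h(k)\sim\Big(1-z+\frac\alpha k\Big)G_h(k).\tag{10}$$

Consequently $\rho_c<\infty$ if and only if $\alpha>1$.

*Proof.* Put $u=\ln k!$. By eq. (6),

$$P_h(k)=z^k\int\big[(1-z)+z(1-e^{-\epsilon})\big]\,e^{-u\nu}\,\frac{dF}{A}.$$

Substitute $\nu=x/u$. The functions $u^\alpha F(x/u)$ converge to $ax^\alpha$ and are bounded by $Cx^\alpha$. Therefore

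$$\int e^{-u\nu}dF\sim\frac{a\Gamma(1+\alpha)}{u^{\alpha}},\qquad \int(1-e^{-\epsilon})e^{-u\nu}dF\sim\frac{a\Gamma(1+\alpha)}{u^{\alpha}}\cdot\frac{\alpha\ln u}{u}.$$

Any range $\nu\ge\eta>0$ contributes an exponentially small amount to these integrals. Hence $A$ may be replaced by $1$ in each of them, uniformly in $z$. Since $u\sim k\ln k$ and $(\ln u)/u\sim1/k$, we obtain

$$P_h(k)\sim(1-z+z\alpha/k)\,G_h(k).$$

Uniformly in $z$, the right side is asymptotic both to $(1-z+\alpha/k)G_h(k)$ and to $G_h(k)-G_h(k+1)$. Summing the latter expression gives $\bar P_h(k)\sim G_h(k)$. The last claim follows from $\rho_c=\sum_{k\ge1}\bar P_0(k)$. ∎

Next we prove that eq. (9), predicted in refs. [6–9], is the canonical occupation distribution. Let $N_k$ be the number of urns with at least $k$ balls.

**Theorem 2.** Let $M/N\to\rho\in(0,\infty]$ with $\ln M=o(N^{1/\alpha})$. Let $h$ solve $\rho(h)=\rho$ if $\rho<\rho_c$, and put $h=0$ otherwise. Then $N_k/N\to\bar P_h(k)$ under $\mu_M$, for every $k$.

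*Proof.* For a nonrandom $h'$, the occupations under $\langle Q_{h'}\rangle$ are independent with law $P_{h'}$. The law of large numbers gives $\langle Q_{h'}(S>M)\rangle\to0$ for $h'<h$, and $\langle Q_{h'}(S<M)\rangle\to0$ for $h<h'<0$.

The second limit also holds for $h'>0$. Indeed, $\min_i\nu_i$ is of order $N^{-1/\alpha}$, and by Lemma 2 the corresponding urn alone holds about $\exp(h'/\min_i\nu_i)\gg M$ balls.

Apply eq. (2) to the events $\{N_k\ge xN\}$, and let $h'\to h$ from both sides. The function $\bar P_{h'}(k)$ is continuous on $\mathbb R$ by bounded convergence, so the claim follows. ∎

## 5. Canonical Analysis

### 5.1 Scales and the bulk

From now on, we order the urns so that $\nu_1<\nu_2<\cdots$. Put

$$\delta=(aN)^{-1/\alpha},\qquad L=\ln(1/\delta),\qquad b=\frac1{\delta L}.$$

Then $NF(x\delta)\to x^\alpha$ and $b\,\epsilon(x\delta)\to x$, uniformly for bounded $x$.

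We realize the ordered sample as $\nu_j=F^{-1}(\tau_j/\tau_{N+1})$, where $\tau_1<\tau_2<\cdots$ is a Poisson process of rate one. Almost surely,

$$\nu_j/\delta\to x_j:=\tau_j^{1/\alpha}.$$

Suppose that $bh\to s$. Given the disorder, Lemmas 1 and 2 show that under $Q_h$, for each fixed $j$,

$$\frac{n_j}{b}\Rightarrow\frac{\xi_j}{x_j-s}\quad(s<x_j),\qquad n_j\sim e^{h/\nu_j}=\delta^{-s/x_j+o(1)}\quad(s>x_j).\tag{11}$$

Here $\Rightarrow$ denotes convergence in law, and the $\xi_j$ are independent standard exponential variables.

Define the threshold, the excess and the width of the transition by

$$M_c=N\int_\delta^1m(\nu,0)\,dF,\qquad \Delta=M-M_c,\qquad w=\begin{cases}b&(\alpha<2),\\ \chi N/b&(\alpha\ge2),\end{cases}\tag{12}$$

where $\chi=\int v(\nu,0)\,dF$. Put $t_N=\Delta/w$.

For $R\ge1$, we call the urns with $\nu_i>R\delta$ the *bulk*. The number of other urns converges to the finite number $\#\{j:x_j\le R\}$. Let

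$$S_R=\sum_{\rm bulk}n_i,\qquad W_R=\sum_{\rm bulk}\epsilon(\nu_i)^{-2},\qquad I_R=\int_1^R\alpha x^{\alpha-2}dx .$$

Integration by parts with eq. (4) shows that $\int\epsilon^{-2}dF<\infty$ for $\alpha\ge2$, so that $\chi<\infty$ in that case. It also gives

$$V_R:=\langle W_R\rangle\sim\frac{\alpha R^{\alpha-2}}{2-\alpha}\,b^2\quad(\alpha<2),\qquad V_R=O(N)\quad(\alpha\ge2).\tag{13}$$

For $\alpha\ge2$ we have $b\ll\sqrt N\ll w$. In all cases, $V_R=O(bw)$ and $\ln w/L\to\max(1,\alpha-1)$.

**Lemma 3.** Fix $R\ge1$ and $0\le s\le R/4$. Let $|h|\le s/b$, where $h$ may depend on the disorder. The following hold under $Q_h$ as $N\to\infty$.

(i) $\mathrm{Var}_hS_R\le CW_R$ and, with $C$ independent of $R$ and $s$,

$$\big\langle E_h|S_R-M_c+bI_R|\big\rangle\le C\big(\sqrt{V_R}+sV_R/b\big)+o(b).\tag{14}$$

(ii) The largest occupation in the bulk is $O(b)$.

(iii) If $\alpha\ge2$, then $(S_R-M_c)/w-bh\to0$.

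*Proof.* For large $N$, every bulk urn has $s/b\le\epsilon/2$, so Lemma 1 applies with $\theta=1/2$.

(i) Equation (6) bounds the variance. Integrating this bound in $h$ gives $|E_hS_R-E_0S_R|\le CsW_R/b$. As a function of the unordered disorder, $E_0S_R$ is a sum of independent terms. Its variance is at most $CV_R$, and its mean is

$$M_c-N\int_\delta^{R\delta}m(\nu,0)\,dF=M_c-bI_R+o(b),$$

because $m(x\delta,0)/b\to1/x$ uniformly on $[1,R]$. These estimates together give eq. (14).

(ii) Splitting the integral at $\nu=k^{-1/2}$ shows that $\int e^{-k\epsilon/2}dF\le C(k\ln k)^{-\alpha}$. By eq. (6), the mean number of bulk urns with at least $ub$ balls is therefore at most $Cu^{-\alpha}$ for large $N$.

(iii) The function

$$\sup_{|h'|\le s/b}\big|v(\nu,h')\mathbf 1_{\nu>R\delta}-v(\nu,0)\big|$$

tends to zero pointwise and is bounded by the integrable function $C\epsilon^{-2}$. Hence $\mathrm{Var}_{h'}S_R/N\to\chi$ uniformly in $h'$, and $E_hS_R-E_0S_R=(bh+o(1))w$. The other terms estimated in (i) are $O(\sqrt N+b)=o(w)$. ∎

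Below, $bh$ often has a finite random limit. We then apply Lemma 3 on the event $|bh|\le s$, whose probability is close to one for large $s$.

Put $t_*=-I_\infty$. This equals $-\infty$ for $\alpha\ge1$, and $-\alpha/(1-\alpha)$ for $\alpha<1$. Every sequence with $cN\le M\le N^C$ has a subsequence satisfying the hypotheses of one of the next three theorems.

### 5.2 Fluid regime

In this regime, the tail (10) describes the finite system up to its largest urn.

**Theorem 3.** Suppose that $\liminf M/N>0$ and $\limsup t_N\le t_*$. For large $N$, the equation $\rho(h)=M/N$ has a solution $h=-\lambda$, and $\lambda b\to\infty$. Moreover,

$$\sup_{k\ge2}\Big|\big\langle\mu_M(\max_in_i<k)\big\rangle-e^{-NG_h(k)}\Big|\to0.\tag{15}$$

If $k\to\infty$ and $NG_h(k)\to\infty$, then $N_k\sim NG_h(k)$.

*Proof.* Fix $s>0$. For $\alpha<2$, use Lemma 1 outside the bulk and eqs. (13) and (14) inside it. Letting $N\to\infty$ and then $R\to\infty$ gives

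$$\frac{N\rho(-s/b)-M_c}{b}\to\lim_{R\to\infty}\Big[\int_0^R\frac{\alpha x^{\alpha-1}}{x+s}\,dx-I_R\Big]>t_*.\tag{16}$$

For $\alpha\ge2$, eq. (6) gives $\rho'\le C$ on $(-\infty,0)$, so $N\rho(-s/b)\ge M_c-Csw$. In both cases $M<N\rho(-s/b)$ for large $N$. Hence $\lambda$ exists and $\lambda b\to\infty$. Also $\lambda$ is bounded, since $\liminf M/N>0$.

Put

$$J=\int(\lambda+\epsilon)^{-2}dF,\qquad D=N\lambda^2J,\qquad h_\pm=-\lambda\pm\lambda D^{-1/3}.$$

For every fixed $R$ we eventually have $\epsilon(R\delta)\le\lambda$, so that $D\ge NF(R\delta)/4$. Thus $D\to\infty$.

Let $h'\in[h_-,h_+]$. By the last part of Lemma 1 and compactness, $v(\nu,h')\ge c(\lambda+\epsilon)^{-2}$ for all $\nu$ below some fixed $\nu_*>0$. This lower bound decreases in $\nu$, so $\rho'(h')\ge cF(\nu_*)J$. By eq. (6), the variance of $S$ under $\langle Q_{h'}\rangle$ is at most $CNJ$. Chebyshev's inequality gives

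$$\langle Q_{h_-}(S>M)\rangle+\langle Q_{h_+}(S<M)\rangle\le CD^{-1/3}.$$

By eq. (2), it remains to prove the claims under $\langle Q_{h_\pm}\rangle$. There $N_k$ is binomial with parameters $N$ and $\bar P_{h_\pm}(k)$. For bounded $k$, both terms in eq. (15) tend to zero. For $k\to\infty$ there are two cases.

If $\lambda k\le3\ln D$, Theorem 1 gives $\bar P_{h_\pm}(k)\sim G_h(k)$. Both claims then follow from the binomial law.

If $\lambda k>3\ln D$, eq. (6) gives

$$N\bar P_{h_+}(k)\le CNe^{-\lambda k/2}\int e^{-(\lambda+\epsilon)k/4}dF\le\frac{CDe^{-\lambda k/2}}{(\lambda k)^2}\to0 .$$

Then $NG_h(k)\to0$ as well, and both terms in eq. (15) tend to one. ∎

### 5.3 Onset of condensation

For $\alpha<2$, define

$$X_j=\frac{\xi_j}{x_j-x_1}\quad(j\ge2),\qquad Y_R=\sum_{j\ge2,\ x_j\le R}X_j-I_R,\qquad Y=\lim_{R\to\infty}Y_R.\tag{17}$$

Similar sums over deterministic levels describe the condensate of an ideal Bose gas [14].

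The limit exists almost surely. Since $\sum x_j^{-2}<\infty$, the series $\sum(\xi_j-1)/(x_j-x_1)$ and $\sum[(x_j-x_1)^{-1}-x_j^{-1}]$ converge. Moreover, $\sum_{1<x_j\le R}x_j^{-1}-I_R$ is an $L^2$-bounded martingale in $R$.

Given $(x_j)$, the variable $Y$ has no atoms, and $\mathrm{Prob}(Y\le t)>0$ for every $t>t_*$. To see the latter, note that $Y-Y_R$ is independent of $Y_R$ and tends to zero, while the support of $Y_R$ contains $-I_R$.

**Theorem 4.** Suppose that $t_N\to t\in(t_*,\infty]$ and $t_N\le N^{o(1)}$.

(a) Let $\alpha<2$. Given the disorder, the finite-dimensional laws of

$$\Big(\frac{n_1-\Delta}{b},\frac{n_2}{b},\frac{n_3}{b},\dots\Big)$$

converge in probability to those of $(-Y,X_2,X_3,\dots)$, given $(x_j)$ and conditioned on $Y\le t$. Also $\max_{j\ge2}n_j=O(b)$.

(b) Let $\alpha\ge2$, and put $s_*=\min\{t,(\alpha-1)x_1\}$. For each fixed $j\ge1$,

$$\frac{n_1-\Delta}{w}\to-s_*,\qquad\frac{\ln n_j}{L}\to\max\Big(1,\frac{s_*}{x_j}\Big).\tag{18}$$

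*Proof.* (a) Take $K=\max(b,\Delta)$ and $h=\nu_1\ln K$. Then $\ln K/L\to1$, so $bh\to x_1$. Apply eq. (11) outside the bulk and eq. (14) inside it. After division by $b$, the bulk error is $O(R^{\alpha/2-1}+sR^{\alpha-2})+o(1)$. Letting $N\to\infty$ and then $R\to\infty$, we find under $Q_h$, given the disorder,

$$\Big(\frac{T-M_c}{b},\frac{n_2}{b},\frac{n_3}{b},\dots\Big)\Rightarrow(Y,X_2,X_3,\dots).$$

By eq. (3), the canonical law is obtained by reweighting with $g(M-T)\in[0,1]$. Here $g$ is the function of Lemma 2 with $\nu=\nu_1$ and $y=K$, extended by zero to negative integers.

We have $M-T-K=O(b)$ and $\nu_1b^2/K=O(1/L)$. Thus eq. (7) gives

$$g(M-T)-\mathbf 1\{(T-M_c)/b\le t_N\}\to0 .$$

The event $\{Y\le t\}$ has positive conditional probability and a null boundary. Since $n_1-\Delta=M_c-T$, the convergence follows. The bound on the maximum follows from eq. (11) and Lemma 3(ii).

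(b) Take $h=s/b$. Lemma 3(iii) gives $S_R=M_c+(s+o(1))w$. By eq. (11) and monotonicity in $h$, we have $\ln n_j/L\to\max(1,s/x_j)$, and $n_j=o(w)$ whenever $s<(\alpha-1)x_j$. For $\alpha=2$, the latter uses $b=o(w)$. If $s>(\alpha-1)x_1$, then $n_1/w$ is at least a positive power of $N$.

It follows that $Q_h(S>M)\to0$ for $s<s_*$, and $Q_h(S<M)\to0$ for $s>s_*$. Moreover, $T=M_c+(s+o(1))w$ for $s<(\alpha-1)x_2$.

Apply eq. (2) to the increasing functions $T$ and $n_j$ with $s=s_*\pm\eta$, where $0<\eta<x_2-x_1$. Letting $\eta\to0$ proves eq. (18). ∎

Thus, for $\alpha\ge2$, the condensate starts to grow at the sample-dependent point $t=(\alpha-1)x_1$.

### 5.4 Condensed regime

Let $K>0$ be the solution of

$$K+\sum_{j=2}^Nm(\nu_j,\nu_1\ln K)=M.\tag{19}$$

It exists and is unique, because the left side increases continuously from $0$ to $\infty$. Put

$$h=\nu_1\ln K,\qquad K_j=K^{\nu_1/\nu_j},\qquad\sigma_j^2=K_j/\nu_j .$$

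**Theorem 5.** Suppose that $\Delta>0$ and $\ln\Delta/L\to\gamma$, where $\max(1,\alpha-1)<\gamma<\infty$. Then $n_1\sim K\sim\Delta$. The total variation distance between the laws of $(n_2,\dots,n_N)$ under $\mu_M$ and under $Q_h$ tends to zero. Furthermore:

(i) For the urns $j\ge2$ with $x_j<\gamma x_1$, we have $n_j\sim K_j\gg b$. The variables $(n_j-K_j)/\sigma_j$ converge to independent standard Gaussian variables.

(ii) The largest occupation among the urns with $x_j>\gamma x_1$ is $O(b)$. For each fixed such $j$, $n_j/b\Rightarrow\xi_j/(x_j-\gamma x_1)$.

(iii) The $j$th largest occupation $n_{[j]}$ satisfies

$$\frac{\ln n_{[j]}}{\ln\Delta}\to\max\Big\{\Big(\frac{\tau_1}{\tau_j}\Big)^{1/\alpha},\frac1\gamma\Big\}.\tag{20}$$

The number $\kappa=\#\{j\ge1:x_j<\gamma x_1\}$ of condensates has the law

$$\mathrm{Prob}(\kappa=l)=\gamma^{-\alpha}(1-\gamma^{-\alpha})^{l-1},\qquad l\ge1.\tag{21}$$

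(iv) On the event $\gamma x_1/x_2>\max(1,\alpha-1)$, the variable $(n_1-K)/\sigma_2$ converges to a standard Gaussian variable.

*Proof.* We first locate $K$. Take $h'=\nu_1\ln[(1\pm\eta)\Delta]$ with $0<\eta<1$, so that $bh'\to\gamma x_1$. Lemma 3(i) gives

$$E_{h'}S_R=M_c+O(w)=M_c+o(\Delta).$$

By eq. (8), each of the $O(1)$ other urns with $j\ge2$ has mean at most $C[(2\Delta)^{\nu_1/\nu_2}+1/\nu_2]$. This is $o(\Delta)$, because $x_1<x_2$ and $\gamma>1$. Hence $E_{h'}T=M_c+o(\Delta)$. Monotonicity in eq. (19) gives $K\sim\Delta$, and so $bh\to\gamma x_1$.

Next, Lemma 3(i) and eq. (8) give

$$\mathrm{Var}_hT=O\big(bw+K_2/\delta+\delta^{-2}\big).\tag{22}$$

Since $w$, $K_2$ and $1/\delta$ are all $o(K)$, it follows that $\nu_1\mathrm{Var}_hT/K\to0$. Also $\nu_1K\to\infty$, so $\mathrm{Var}_hT=o(K^2)$.

By eq. (19), $M-T$ has mean exactly $K$ under $Q_h$. Equation (7) and Chebyshev's inequality therefore give

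$$1-E_h\,g(M-T)\le\frac{2\nu_1(\mathrm{Var}_hT+1)}{K}+\frac{\mathrm{Var}_hT}{K^2}\to0.$$

Reweighting a probability measure by a function $g\in[0,1]$ changes it by at most $1-Eg$ in total variation. By eq. (3), this proves the total variation statement. It also gives $n_1=M-T\sim K$.

Parts (i) and (ii) now follow from Lemma 2, eq. (11) and Lemma 3(ii). Together they give eq. (20). Given $\tau_1$, the number $\kappa-1$ is Poisson with mean $(\gamma^\alpha-1)\tau_1$. Averaging over the exponential variable $\tau_1$ gives eq. (21).

For (iv), the argument for eq. (22) gives $\mathrm{Var}_h(T-n_2)=O(bw+K_3/\delta+\delta^{-2})$. We have

$$\sigma_2^2=\delta^{-1-\gamma x_1/x_2+o(1)},\qquad bw=\delta^{-1-\max(1,\alpha-1)+o(1)}.$$

On the stated event this variance is therefore $o(\sigma_2^2)$. Hence $n_1-K=-(n_2-E_hn_2)+o(\sigma_2)$, and Lemma 2 applies. ∎

Now let $\alpha>1$ and $M/N\to\rho\in(\rho_c,\infty)$. Then $\Delta\sim(\rho-\rho_c)N$, so Theorem 5 applies with $\gamma=\alpha$. The condensates have the sizes

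$$n_j\sim\big[(\rho-\rho_c)N\big]^{\nu_1/\nu_j}\quad(1\le j\le\kappa),\qquad\langle\kappa\rangle=\alpha^\alpha.\tag{23}$$

Every other urn holds $O(N^{1/\alpha}/\ln N)$ balls.

### 5.5 Uniform randomness

For the model of ref. [6], we have $b=w=N/\ln N$. Theorem 1 becomes

$$P_h(k)\sim\frac{z^k\,[1+(1-z)k]}{k^2\ln k},\tag{24}$$

uniformly in the density.

Let $\gamma_E$ be Euler's constant. The limit

$$\rho_0=\lim_{\nu\to0}\Big[\int_\nu^1m(\nu',0)\,d\nu'-\ln\ln\frac1\nu\Big]$$

exists, and the threshold and the cutoff are as follows (see the Appendix):

$$\frac{M_c}{N}=\rho_0+\ln\big(\ln N-\ln\ln N-\gamma_E\big)+o\Big(\frac1{\ln N}\Big),\tag{25}$$

$$\frac1{1-z}\sim\exp\big(e^{\rho-\rho_0}+\gamma_E\big)\qquad(\rho\to\infty).\tag{26}$$

Take $M=\lfloor N(\ln\ln N+\rho_0+u)\rfloor$ with $u\neq0$ fixed. Then $t_N\sim u\ln N$. Equations (15) and (26) for $u<0$, and Theorem 4(a) for $u>0$, give

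$$\max_in_i\sim\begin{cases}e^{\gamma_E}(1-e^u)\,N^{e^u}\ln N&(u<0),\\ uN&(u>0).\end{cases}\tag{27}$$

For $u>0$, we also have $(\Delta-n_1)\ln N/N\Rightarrow Y$. The points $x_j-x_1$, $j\ge2$, form a Poisson process of rate one. Hence, for $s>0$,

$$\langle Ee^{-sY}\rangle=\lim_{R\to\infty}\exp\Big(s\ln R-\int_0^R\frac{s\,dx}{x+s}\Big)=s^s .$$

After the disorder average, the fluctuation of the condensate thus follows the Landau distribution.

Finally, for $M=N^{\gamma+o(1)}$ with $\gamma>1$, Theorem 5 gives a geometric number of condensates with mean $\gamma$.

## 6. Discussions

### 6.1 Intuitive picture of the hierarchy

An urn with $n\gg1/\nu$ balls has the chemical potential $\nu\ln n$. Equating these potentials gives $n_j=n_1^{\nu_1/\nu_j}$, as in eq. (23).

Less occupied urns behave like Bose levels with energies $\epsilon(\nu_j)\approx x_j/b$. In a Bose gas the chemical potential cannot exceed the lowest level. Here the condensate raises it to $\gamma$ times that level, and every level that it passes becomes a further condensate.

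Multiple condensates are also known for homogeneous zero-range processes with non-monotonic rates [15]. In the present model the weights are log-concave, and the hierarchy is produced by the disorder.

### 6.2 Urns with $\beta=1$

Ref. [9] states that genuine condensation requires an urn with exactly $\beta=1$. Theorems 2 and 5 show that it does not. Every $\beta_i$ is below one, yet above $\rho_c$ the limiting occupation distribution is frozen at $z=1$ and one urn holds asymptotically $(\rho-\rho_c)N$ balls.

The simulations in ref. [9] rescale each sample so that $\max_i\beta_i=1$. In the picture of §6.1, this pins the chemical potential at zero, which would explain why only one condensate was seen. For the disorder used there ($\alpha=3$), eq. (23) gives on average 27 condensates as $N\to\infty$ without the rescaling.

### 6.3 Comparison with the replica calculation

The appendix of ref. [6] uses $\sum_{n\le S}\ln n!=O(S^2)$, whereas this sum is asymptotic to $\frac12S^2\ln S$. This is where a logarithm is lost. The difference is qualitative. The tail $(k\ln k)^{-2}$ has a finite mean and would imply $\rho_c<\infty$. The true tail has a mean that diverges doubly logarithmically, in agreement with eqs. (25) and (26).

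The January 2006 version of ref. [6] fixes $z$ by the annealed equation $\rho=\int Hm\,dF/\int H\,dF$. Both $H$ and $m$ decrease strictly in $\nu$, so this ratio exceeds $\int m\,dF$. Theorem 2 confirms instead the quenched equation $\rho=\int m\,dF$ used in refs. [7–9].

## 7. Concluding Remarks

We have determined the tail of the occupation distribution of the preferential urn model, and its condensation behavior, for every exponent $\alpha>0$. The uniform model is exactly marginal. It has no condensate at any fixed density, but it has one once the density exceeds $\ln\ln N+\rho_0$ by a fixed amount. In the condensed regime, both the number of condensates and the exponents of their sizes remain random as $N\to\infty$.

All these results concern equilibrium, and the time needed to build the hierarchy remains open. For $\alpha\ge2$, Theorem 4 describes the onset only to leading order; the finer fluctuations there are also left open.

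## Appendix: Derivation of eqs. (25) and (26)

Let $F$ be uniform, set $h=0$, and put $\ell=\ln(1/\nu)\to\infty$. The relation $n^\nu q(n)=q(n-1)$ gives the exact identity

$$E\big[n(n^\nu-1)\big]=1 .$$

For $n\ge1$ we have $0\le n^\nu-1-\nu\ln n\le\nu^2n^\nu\ln^2n$. By eq. (6), $E[n^{1+\nu}\ln^2n]=O(\ell^2/\epsilon)$. Hence

$$\nu E[n\ln n]=1+O(\nu\ell).$$

By Lemma 1, $\epsilon m\to1$ and $E[\epsilon n\ln(\epsilon n)]\to\int_0^\infty xe^{-x}\ln x\,dx=1-\gamma_E$. Therefore

$$E[n\ln n]=m\,\big[\ln(1/\epsilon)+1-\gamma_E+o(1)\big].$$

Since $\ln(1/\epsilon)=\ell-\ln\ell+o(1)$, we obtain

$$\nu\,m(\nu,0)=\frac1{\ell-\ln\ell+1-\gamma_E+o(1)}=\frac{d}{d\ell}\ln(\ell-\ln\ell-\gamma_E)+o(\ell^{-2}).$$

The error is integrable at $\ell=\infty$. Thus $\rho_0$ exists, and

$$\int_\nu^1m(\nu',0)\,d\nu'=\rho_0+\ln(\ell-\ln\ell-\gamma_E)+o(1/\ell).$$

Setting $\nu=1/N$ gives eq. (25).

For $\alpha=s=1$, the limit in eq. (16) is zero. Hence $\rho(-1/b)=M_c/N+o(1/\ln N)$. Since $\ln b=\ln N-\ln\ln N$, eq. (25) gives

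$$e^{\rho(-\lambda)-\rho_0}=\ln(1/\lambda)-\gamma_E+o(1)$$

along $\lambda=1/b$. Successive values of $b$ have ratio tending to one, and $\rho$ is monotone. The relation therefore holds for all $\lambda\to0$. As $1-z\sim\lambda$, this is eq. (26).
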